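# Evaporation of large fermion clusters under stroboscopic observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeated site-resolved imaging changes how a cluster of interacting atoms breaks up. For spinless lattice fermions with hopping $J$ and nearest-neighbor interaction $V$, the initial decay of small clusters is known to depend nonmonotonically on the time $\tau$ between snapshots. Here we determine the long-time dynamics of macroscopic clusters. For every $V$ and almost every $\tau$, we prove that the recorded density obeys a nonlinear diffusion equation, so that the number of evaporated particles grows as $\sqrt{\kappa t}$. Binding cannot stabilize a large cluster: for all $V\ge 2J$, the coefficient $\kappa$ exceeds a tenth of its noninteracting value. For large $V/J$, we prove that $\kappa$ is nonmonotonic in $\tau$, and we find the limiting diffusion coefficient at the resonances $V\tau=2\pi,4\pi,\dots$ in closed form.

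*Introduction.* A quantum gas microscope that images the same atoms repeatedly alters the motion it records. Keßler et al. [1] studied this effect in a chain of interacting fermions. From simulations of 13 particles and an analysis of two, they found that the initial decay rate of a cluster is nonmonotonic in the time between snapshots.

The survival of an unobserved domain wall has been calculated exactly [2,3], which describes the first snapshot. At long times, diffusion has been derived for free fermions with dephasing [4]. It has also been derived in the Zeno limit, where the interaction drops out [5,6]. For interacting chains at a finite measurement or dephasing rate, the closest results rest on perturbation theory, quasiparticle arguments and numerics [7,8].

Here we treat the model of Ref. [1] for macroscopically many particles and snapshots. We derive its evaporation law without expanding in the interaction or the observation interval. We then show that the nonmonotonic behavior survives at this scale, whereas the strong stabilization by binding does not. The longer proofs are in the Supplemental Material.

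*Model.* The Hamiltonian is

$$H=-J\sum_x\big(c_x^\dagger c_{x+1}+\text{H.c.}\big)+V\sum_x n_xn_{x+1},\qquad J>0. \tag{1}$$

The sign of $V$ is irrelevant [1], so we take $V\ge0$. All occupations are measured projectively at intervals $\tau$. The outcomes $\eta=(\eta_x)$ form a Markov chain with the symmetric kernel $P(\eta,\eta')=|\langle\eta'|e^{-iH\tau}|\eta\rangle|^2$. Identifying functions of $\eta$ with diagonal operators, we have

$$PF(\eta)=\langle\eta|F(\tau)|\eta\rangle,\qquad F(\tau)=e^{iH\tau}Fe^{-iH\tau}.$$

We work with the equivalent XXZ spin chain. On a ring, the Jordan–Wigner sign can be gauged onto any bond and plays no role below.

We write $O_x$ for the translate of $O$ by $x$, and $\delta O=O(\tau)-O$. The configuration $\eta^b$ has sites $b$ and $b+1$ exchanged, and $\nabla_bF(\eta)=F(\eta^b)-F(\eta)$. In the state $\langle\cdot\rangle_\rho$, sites are occupied independently with probability $\rho$. This state is stationary, and it is a trace on number-conserving operators. We set $m=2\rho-1$ and $\chi=\rho(1-\rho)$. Extensive operators carry the time-invariant seminorm

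$$\Big\|\sum_xO_x\Big\|_\rho^2=\sum_x\big[\langle O^\dagger O_x\rangle_\rho-|\langle O\rangle_\rho|^2\big].$$

*Diffusion coefficient.* Let $X=\sum_xxn_x$, and let $\Gamma_F=\sum_xF_x$ for a real local function $F(\eta)$. Then $\delta X=\sum_xQ_x$, where $Q_x$ is the current through bond $x$ integrated over one interval. In analogy with classical lattice gases [9], we define, for $0<\rho<1$,

$$D(\rho)=\frac1{2\chi\tau}\inf_F\|\delta(X+\Gamma_F)\|_\rho^2 . \tag{2}$$

Particle-hole symmetry makes $D$ even in $m$. For all $V$, $\tau$ and $\rho$,

$$\frac{2V^2m^2}{2J^2+V^2(1+m^2)}\le\frac{D(\rho)}{J^2\tau}\le1. \tag{3}$$

For the upper bound, consider a trial function $\Psi=aX+\Gamma_F$. The operator $\dot\Psi=i[H,\Psi]$ has the matrix elements $\langle\eta^b|\dot\Psi|\eta\rangle=iJ\nabla_b\Psi$. Terms that exchange different pairs of sites are orthogonal, so

$$\|\delta\Psi\|_\rho\le\tau\|\dot\Psi\|_\rho=J\tau\langle(\nabla_0\Psi)^2\rangle_\rho^{1/2}. \tag{4}$$

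Now take $\Psi=X$, for which $\nabla_0X=\eta_0-\eta_1$.

The lower bound adapts the Mazur argument of Zotos, Naef and Prelovšek [10]. With $\gamma_{x,y}=i(\sigma_x^+\sigma_y^--\text{H.c.})$, the conserved energy current is proportional to

$$\mathcal J=\sum_x\Big[J\sigma^z_{x+1}\gamma_{x,x+2}+\tfrac V2(\sigma^z_{x-1}+\sigma^z_{x+2})\gamma_{x,x+1}\Big].$$

It is orthogonal to every $\delta\Gamma_F$. Its overlap with $\delta X$ has modulus $2\chi JV\tau|m|$, and $\|\mathcal J\|_\rho^2=\chi[2J^2+V^2(1+m^2)]$. The Cauchy–Schwarz inequality gives the bound. For $V=0$ the particle current itself is conserved, and the same argument gives $D=J^2\tau$.

*Stroboscopic hydrodynamics.* Our first result holds for each $V$ and all $\tau$ outside a closed set of Lebesgue measure zero. We call these intervals *regular*.

Take rings of $L\to\infty$ sites, with initial configurations whose density converges weakly to a profile $\rho_0(y)$, where $y=x/L$. For $s>0$, let $\eta$ be snapshot number $\lfloor sL^2/\tau\rfloor$. Then, for every smooth $\varphi$,

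$$\frac1L\sum_x\varphi(x/L)\,\eta_x\to\int\varphi(y)\rho(y,s)\,dy$$

in probability, where $\rho$ is the weak solution of

$$\partial_s\rho=\partial_y^2\Phi(\rho),\qquad\Phi(\rho)=\int_0^\rho D,\qquad\rho(\cdot,0)=\rho_0. \tag{5}$$

For regular $\tau$, moreover, $D>0$ at every density.

Now let a fully occupied cluster cover a fixed fraction of the ring. Let $N_{\rm out}$ count the particles outside it at time $t=sL^2$. Each edge melts into a self-similar front, and

$$\lim_{s\to0}\lim_{L\to\infty}\frac{N_{\rm out}^2}{t}=\kappa=2z(0)^2. \tag{6}$$

Here $z(m)$ is the positive solution of $-zz''=D$ on $(-1,1)$ with $z(\pm1)=0$. The coefficient $\kappa$ increases with $D$ and is continuous under $L^1$ convergence of $D$. For constant $D$, the error-function front gives $\kappa=4D/\pi$.

The function $\zeta=z/z(0)$ is even and concave. Integrating twice gives

$$\kappa=2\int_0^1\frac{(1-m)D}{\zeta}\,dm\ \ge\ 2\int_0^1(1-m)D\,dm. \tag{7}$$

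For $V\ge2J$, Eq. (3) implies $D\ge\frac45m^2J^2\tau$, and therefore

$$\tfrac2{15}J^2\tau\le\kappa\le\tfrac4\pi J^2\tau. \tag{8}$$

A bound pair breaks with probability $O(J^2/V^2)$ per snapshot [1], and an unobserved domain wall does not melt for $V>2J$ [2,3]. By contrast, even an arbitrarily strong interaction reduces $\kappa$ by less than a factor of ten.

*Resonances and the role of interactions.* A hop across bond $0$ conserves the interaction energy if $\eta_{-1}=\eta_2$, and changes it by $\pm V$ otherwise. Put $c=1$ in the first case and $c=\epsilon$ in the second. The classical exclusion process with rates $c$ has the diffusion coefficient

$$d(\rho,\epsilon)=\frac1{2\chi}\inf_F\big\langle c\,[\nabla_0(X+\Gamma_F)]^2\big\rangle_\rho.$$

Our second result concerns $V/J\to\infty$ with $V\tau\to\theta\in[0,\infty]$. At every density,

$$\frac{D(\rho)}{J^2\tau}\to d(\rho,\epsilon),\qquad\epsilon=\frac{\sin^2(\theta/2)}{(\theta/2)^2}, \tag{9}$$

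where $\epsilon=1$ for $\theta=0$ and $\epsilon=0$ for $\theta=\infty$. Furthermore,

$$d(\rho,0)=\frac{2m^2}{1+m^2},\qquad d(\rho,\epsilon)\ge\frac{2\epsilon}{1+\epsilon}. \tag{10}$$

Thus the lower bound in Eq. (3) becomes exact at the resonances $\theta=2\pi,4\pi,\dots$. The process with $\epsilon=0$ is the constrained "XNOR" model, whose subdiffusion at half filling was found in Refs. [7,11].

At half filling, $VD/J^2$ tends to zero at every resonance. At odd multiples of $\pi$, its limit is at least $8\theta/(\theta^2+4)$. For large enough $V/J$, the diffusion coefficient therefore has any prescribed number of oscillations in $\tau$, with any prescribed contrast.

A cluster edge contains all densities, so its evaporation needs a finer estimate. Measure $D$ and $\kappa$ in units of $J^2\tau$, and take the resonant value $D=2m^2/(1+m^2)$. We claim that $\kappa\le\frac12\ln2$. Since $\frac13<\frac12\ln2$, we may assume $\kappa>\frac13$.

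On $[0,1]$, the function $-\zeta''=2D/(\kappa\zeta)$ increases, and hence so does its running average $-\zeta'/m$. It follows that

$$\frac1m\frac{d}{dm}\ln[(1+m^2)\zeta]=\frac2{1+m^2}+\frac{\zeta'}{m\zeta}$$

decreases. So $(1+m^2)\zeta$ first rises from $1$ and then falls to $0$. The function $\psi=\zeta-1+m^4$ satisfies

$$\psi''=m^2\Big[12-\frac4{\kappa(1+m^2)\zeta}\Big],$$

so it is first convex and then concave. Since $\psi(0)=\psi'(0)=\psi(1)=0$, we get $\zeta\ge1-m^4$. Equation (7) now proves the claim:

$$\kappa\le\int_0^1\frac{4m^2\,dm}{(1+m)(1+m^2)^2}=\tfrac12\ln2.$$

For comparison, we use $d\ge8/(\pi^2+4)$ at $\theta=\pi$. At $\theta=3\pi$ we use Eq. (7) with $d(\rho,\epsilon)\ge d(\rho,0)$. Restoring units,

$$\lim_{V/J\to\infty}\frac{V\kappa}{J^2}\ \begin{cases}\ge32/(\pi^2+4)>2.30,&V\tau\to\pi,\\ \le\pi\ln2<2.18,&V\tau\to2\pi,\\ \ge6\pi(1+\ln2-\pi/2)>2.30,&V\tau\to3\pi.\end{cases} \tag{11}$$

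The evaporation of a macroscopic cluster is thus nonmonotonic in $\tau$ for all sufficiently large $V/J$. The minimum in the initial decay rate of Ref. [1] was seen by comparing the nearby values $V\tau=2.7$, $6.3$ and $9$.

*Other models and outlook.* The derivation of Eq. (5) does not use integrability. It applies unchanged to any translation-invariant, finite-range density-density interaction. In all our results the system size is sent to infinity before $V/J$. We have not estimated the cluster size at which Eq. (6) takes over from the few-body picture, or the smallest $V/J$ at which $\kappa$ is nonmonotonic. Whether Eq. (5) also holds at the nonregular intervals remains open.

## Supplemental Material

### Locality and regular intervals

Call an operator *quasilocal* if it can be approximated in norm by operators on $[-r,r]$, with an error $\varepsilon_r$ that decays faster than every exponential. For finite-range interactions, the Lieb–Robinson bound [12] shows that $O(t)$ is quasilocal whenever $O$ is local. The approximants are obtained by restricting $H$ to $[-r,r]$, and the bounds are uniform for bounded $Jt$ and $Vt$.

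Connected correlations of quasilocal operators in product states decay superexponentially. The difference between the ring and the infinite chain is superexponentially small in $L$.

For infinite configurations with $\eta_0\ne\eta_1$, define

$$\alpha_\tau(\eta)=\langle\eta^0|n_1(\tau)|\eta\rangle.$$

We call $\tau>0$ *regular* if $\alpha_\tau$ never vanishes. By compactness, the regular intervals form an open set, and $\inf_\eta|\alpha_\tau|>0$ for each of them.

We now show that the other intervals have measure zero. The $k$-fold commutator of $n_1$ with $H$ has norm at most $C^kk!$. Hence the functions $\tau\mapsto\alpha_\tau(\eta)$ form a compact family of bounded analytic functions on a strip around the real axis. None is identically zero, since $|\partial_\tau\alpha_\tau|=J$ at $\tau=0$.

By compactness, the number of zeros near $[0,T]$, with multiplicity, is bounded by some $n$. Factoring out these zeros gives, uniformly in $\eta$,

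$$\big|\{\tau\le T:|\alpha_\tau(\eta)|\le\varepsilon\}\big|\le C\varepsilon^{1/n}.$$

Choose one $\eta$ for each admissible pattern on $[-r,r]$. At a nonregular $\tau\le T$, one of these has $|\alpha_\tau|\le2\varepsilon_r$. The set of such $\tau$ therefore has measure at most $C4^r\varepsilon_r^{1/n}$, which tends to zero.

### Entropy produced by one snapshot

For a distribution $f$ on the ring at fixed particle number, let $S(f)$ be its entropy and let

$$I(f)=\sum_{b,\eta}\big(\nabla_b\sqrt f\,\big)^2.$$

For regular $\tau$ and large $L$, we show that

$$I(Pf)\le C\,[S(Pf)-S(f)], \tag{S1}$$

with $C$ independent of $L$ and $f$.

The density matrix $Y=f(\tau)$ has diagonal $p=Pf$, so the entropy gain is the quantum relative entropy $\Sigma=S(Y\|p)$. We first bound the off-diagonal elements of $Y$ by $\Sigma$, and then bound the gradients of $p$ by those elements.

Let $\mathcal D_B$ dephase the sites in $B$. Dephasing disjoint blocks $B_1,B_2,\dots$ in succession raises the entropy by at most $\Sigma$ in total. Each increment is the relative entropy between consecutive states. Applying $\mathcal D_{B_i^c}$ to both states and using monotonicity of relative entropy gives

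$$\sum_iS(\mathcal D_{B_i^c}Y\|p)\le\Sigma.$$

Let $\eta\oplus T$ denote $\eta$ with the occupations in a nonempty set $T\subset B$ flipped. Measure each pair $\{\eta,\eta\oplus T\}$ in its basis of equal-weight superpositions, with the optimal relative phase. The outcome probabilities are $\bar p\pm|Y(\eta,\eta\oplus T)|$, where $\bar p$ is the mean of $p$ on the pair. Monotonicity and $(1+v)\ln(1+v)+(1-v)\ln(1-v)\ge v^2$ give

$$\Omega_T:=\sum_\eta\frac{|Y(\eta,\eta\oplus T)|^2}{p(\eta)+p(\eta\oplus T)}\le S(\mathcal D_{B^c}Y\|p).$$

The translates of $[-r,r]$ split into at most $4r+1$ families of disjoint blocks. Thus, for $T\subset[-r,r]$,

$$\sum_x\Omega_{T+x}\le(4r+1)\Sigma. \tag{S2}$$

Since $f$ is diagonal, $[n_{x+1}(\tau),Y]=0$. Take the matrix element of this identity between $\eta^x\neq\eta$ and $\eta$. The diagonal of $Y$ contributes $\langle\eta^x|n_{x+1}(\tau)|\eta\rangle\,[p(\eta)-p(\eta^x)]$. By regularity we may divide by the prefactor, which gives

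$$|p(\eta)-p(\eta^x)|\le{\sum}'w_T|Y(\xi,\xi')|,\qquad\xi'=\xi\oplus(T+x).$$

The primed sum runs over $\xi\in\{\eta,\eta^x\}$ and over the nonempty $T$ whose flip conserves the particle number. By quasilocality, the weights $w_T$ decay superexponentially in the radius of $T$. In particular, $w=\sum_Tw_T$ is bounded.

Define

$$\mathsf g=(\nabla_x\sqrt p)^2,\qquad\mathsf p=p(\eta)+p(\eta^x),$$

$$\mathsf E={\sum}'w_T\frac{|Y(\xi,\xi')|^2}{p(\xi)+p(\xi')},\qquad\mathsf G={\sum}'w_T\big(\sqrt{p(\xi')}-\sqrt{p(\xi)}\big)^2.$$

Cauchy–Schwarz and $p(\xi')\le2p(\xi)+2(\sqrt{p(\xi')}-\sqrt{p(\xi)})^2$ yield

$$\mathsf g\,\mathsf p\le|p(\eta)-p(\eta^x)|^2\le\mathsf E\,(3w\mathsf p+2\mathsf G).$$

Because $\mathsf g\le\mathsf p$, this implies $\mathsf g^2\le3w\mathsf E\mathsf g+2\mathsf E\mathsf G$. Hence $\mathsf g\le3w\mathsf E+\sqrt{2\mathsf E\mathsf G}$.

Now sum over $x$ and $\eta$. Equation (S2) gives $\sum\mathsf E\le C\Sigma$. For $T\subset[-r,r]$, the configurations $\xi$ and $\xi'$ are joined by at most $(2r+1)^2$ neighbor exchanges inside the window. The number of such $T$, and the number of paths using a given exchange, are at most exponential in $r$. Thus $\sum\mathsf G\le CI(p)$. We arrive at $I(p)\le C\Sigma+C\sqrt{\Sigma I(p)}$, which proves Eq. (S1).

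### Derivation of the diffusion equation

We combine Eq. (S1) with two classical tools: Varadhan's nongradient method [13,14] and the $H^{-1}$ method [16].

A function $\omega(\eta)$ is called *closed* if the sum of the translates $\omega_b$ along every closed path of exchanges vanishes almost surely. Each $\omega_b$ is evaluated just before the exchange at $b$, and paths of length one with $\eta^b=\eta$ are included. We quote Varadhan's decomposition for the exclusion process [14,15]:

> For $0<\rho<1$, every closed $\omega\in L^2(\langle\cdot\rangle_\rho)$ is an $L^2$ limit of $\nabla_0(aX+\Gamma_{F^{(n)}})$, with local $F^{(n)}$ and a unique constant $a$.

Since $\Phi$ is Lipschitz and increasing, Eq. (5) has a unique bounded weak solution. The solution is continuous in time with values in $L^1$, and the evolution is an $L^1$ contraction [17].

*Distance to the solution.* Let $\bar\rho$ and $\bar\Phi$ be the spatial convolutions of $\rho$ and $\Phi(\rho)$ with a smooth probability kernel. Then $\partial_s\bar\rho=\partial_y^2\bar\Phi$. At site $x$ and snapshot $k$, we evaluate them at $(x/L,k\tau/L^2)$.

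Define the height $h$ by $\sum_xh_x=0$ and

$$h_x-h_{x-1}=\eta_x-\bar\rho_x-\text{const},$$

where the constant is the spatial mean of $\eta-\bar\rho$ and tends to zero. Let $\mathsf M$ be the moving average over $2\ell+1$ sites, with $\ell=\lfloor L^{1/4}\rfloor$. Set

$$W=L^{-3}\sum_x(\mathsf Mh)_x^2,\qquad u=L^{-1}\mathsf M^2h,\qquad\hat\rho=\mathsf M^2\eta.$$

These definitions give

$$|u_x|\le C,\qquad|\nabla_bu_x|\le\frac C{\ell L},\qquad L(u_x-u_{x-1})=\hat\rho_x-\bar\rho_x+o(1). \tag{S3}$$

Let $f_k$ be the law of snapshot $k$, and let $K=\lfloor sL^2/\tau\rfloor$. Write $\mathbb A$ for the expectation averaged over all $x$ and all $k<K$. Limits below are taken along subsequences. The final estimate does not depend on the subsequence.

*Local equilibrium.* The entropy is at most $L\ln2$, and $I(f_0)\le2L$. Equation (S1) therefore gives

$$\sum_{k<K}I(f_k)\le CL. \tag{S4}$$

It follows that a neighbor exchange changes the averaged law, seen from $x$, by $O(1/L)$ in total variation. Any permutation of $O(\ell)$ consecutive sites changes it by $O(\ell^2/L)\to0$. By de Finetti's theorem, its limit is a mixture $\int\langle\cdot\rangle_\rho\,\mu(d\rho)$.

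Let $G$ be local and $g(\rho)=\langle G\rangle_\rho$. By the law of large numbers for exchangeable variables, averages of $G$ over $\sqrt\ell$ or $2\ell+1$ sites around $x$ differ from $g(\hat\rho_x)$ by $o(1)$ in the mean. The same holds for quasilocal $G$ by approximation. Summation by parts and Eq. (S3) then give

$$L\,\mathbb A[u_x(G_x-G_{x+1})]=\mathbb A[(\hat\rho-\bar\rho)g(\hat\rho)]+o(1). \tag{S5}$$

The mean transfer $j(\eta)=\langle\eta|Q_0|\eta\rangle$ satisfies $\langle j\rangle_\rho=0$. Clustering in the product state $|\eta\rangle$ gives

$$\mathbb A\langle\eta|(\mathsf MQ)_x^2|\eta\rangle\le\mathbb A[(\mathsf Mj)_x^2]+C/\ell\to0. \tag{S6}$$

*One time step.* In the Heisenberg picture, $h$ becomes $h-\tilde Q+e$. Here $\tilde Q$ is $Q$ minus its spatial mean, and $e_x=-\tau L^{-1}\partial_y\bar\Phi+o(1/L)$ accounts for the change of $\bar\rho$. Subtracting the mean or applying $\mathsf M$ again can only decrease the left side of Eq. (S6). Expanding the square in $W$ and summing over the steps, we obtain

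$$\mathbb EW_K-W_0=\frac{2s}\tau\Big\{\tau\mathbb A[(\hat\rho-\bar\rho)\bar\Phi]-L\,\mathbb A[u_xj_x]\Big\}+o(1). \tag{S7}$$

Apply the same computation to $\sum_xu_xF_x$, with $F$ local. Its expected increment, averaged over the steps, is

$$L\,\mathbb A[u_x(P-1)F_x]+\mathbb A\langle\eta|[\mathsf M^2(e-\tilde Q)]_xF_x(\tau)|\eta\rangle.$$

This expression telescopes to $O(L/K)$, and its second term vanishes by Eq. (S6). Hence

$$L\,\mathbb A[u_x(P-1)F_x]\to0. \tag{S8}$$

*First correction to local equilibrium.* It remains to evaluate

$$\Lambda(F)=\lim L\,\mathbb A[u_xF_x]$$

at $F=j$. For local $G$, move the exchange in $\nabla_bG$ onto $f_ku_x$. Cauchy–Schwarz with Eqs. (S3) and (S4) gives

$$\big|L\,\mathbb A[u_x(\nabla_bG)_x]\big|\le C\,\mathbb A\big[G_x(\eta)^2+G_x(\eta^{x+b})^2\big]^{1/2}+C\|G\|_\infty/\ell. \tag{S9}$$

Suppose that a function $F$ on $[-r,r]$ has zero sum in each particle-number sector. Inverting the graph Laplacian $\sum_b\nabla_b$ of that interval gives $F=\sum_b\nabla_bG$, with $\|G\|_\infty\le C^r\|F\|_\infty$.

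The local approximants of $j$ and of $(P-1)F$ have this property, because they are the diagonals of operators that are traceless in each sector. They converge superexponentially. By Eq. (S9), $\Lambda$ is therefore defined on $j$ and $(P-1)F$ and can be computed from the approximants. Equation (S5) with $g=0$ shows that $\Lambda$ is translation invariant on all these functions.

By Eq. (S9) and the Riesz theorem, there is a function $\omega$, square integrable in the limiting mixture, such that

$$\Lambda(\nabla_bG)=\int\langle G\,\omega_b\rangle_\rho\,\mu(d\rho).$$

This $\omega$ is closed. To see this, let a sequence of exchanges compose to the permutation $\pi$, and let the local function $G$ be supported on configurations fixed by $\pi$. The path sum of $\omega$, tested against $G$, telescopes to $\Lambda(G\circ\pi^{-1}-G)=0$. In particular, the densities $\rho=0,1$ contribute nothing.

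For $\mu$-almost every other $\rho$, the quoted theorem gives $\omega=\nabla_0\Psi_\rho$, where $\Psi_\rho$ is a limit of trial functions $a_\rho X+\Gamma_{F^{(n)}}$. The coefficient satisfies $2\chi a_\rho=\langle(\eta_0-\eta_1)\omega\rangle_\rho$, which lies in $L^2(\mu)$. Consequently,

$$\Lambda(F)=\int\langle F\,\Psi_\rho\rangle_\rho\,\mu(d\rho). \tag{S10}$$

The pairing is a sum of covariances for trial functions and extends to their limits by continuity.

*Identification of the current.* Let $\mathcal E_\rho$ be the bilinear form associated with $\frac12\|\delta\Psi\|_\rho^2$. By Eq. (4), it also extends to $\Psi_\rho$.

Symmetry of $P$ gives $\langle G\,(P-1)F\rangle_\rho=-\frac12\langle\delta F\,\delta G\rangle_\rho$ for local $F$ and $G$. Choose $F=n_1+\dots+n_r$, so that $\delta F=Q_0-Q_r$, and let $r\to\infty$. This gives $\langle jG\rangle_\rho=-\frac12\langle Q_0\,\delta G\rangle_\rho$. Summing over the terms of a trial function $\Psi$ with coefficient $a$, we find

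$$\langle\Psi\,(P-1)F\rangle_\rho=-\mathcal E_\rho(\Gamma_F,\Psi),\qquad\langle j\,\Psi\rangle_\rho=-\mathcal E_\rho(X,\Psi).$$

Translation invariance and $\sum_x\mathrm{Cov}_\rho(G,\eta_x)=\chi g'(\rho)$ also give

$$\langle(G-G_1)\Psi\rangle_\rho=-a\chi g'(\rho).$$

Equations (S8) and (S10) now say that $\int\mathcal E_\rho(\Gamma_F,\Psi_\rho)\,\mu(d\rho)=0$ for every local $F$. To separate the densities, multiply $F$ by a polynomial $\varphi$ of the density in $[-r,r]$. As $r\to\infty$, the gradient $\nabla_0\Gamma$ of the new function converges in $L^2$ to $\varphi(\rho)\nabla_0\Gamma_F$, uniformly in $\rho$. Indeed, an exchange alters the density of only two windows, each by $O(1/r)$.

Local functions have a countable basis. Hence, for almost every $\rho$, we have $\mathcal E_\rho(\Gamma_F,\Psi_\rho)=0$ for all $F$. Thus $\Psi_\rho$ is $a_\rho$ times the component of $X$ that is $\mathcal E_\rho$-orthogonal to all $\Gamma_F$. By Eq. (2), $\mathcal E_\rho(X,\Psi_\rho)=a_\rho\chi\tau D(\rho)$. It follows that

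$$\Lambda(j)=-\tau\int a_\rho\chi D\,d\mu,\qquad\Lambda(G-G_1)=-\int a_\rho\chi g'\,d\mu.$$

The function $D$ is bounded and upper semicontinuous, and every polynomial $g$ arises from some local $G$. Choose polynomials with $g(0)=0$ and $g'\to D$ in $L^2(\mu+d\rho)$. Then $g\to\Phi$ uniformly, and Eq. (S5) yields

$$\Lambda(j)=\tau\lim\mathbb A[(\hat\rho-\bar\rho)\Phi(\hat\rho)].$$

*Convergence.* Insert this into Eq. (S7) and use $(\hat\rho-\bar\rho)[\Phi(\hat\rho)-\Phi(\bar\rho)]\ge0$. The result is

$$\limsup_{L\to\infty}\mathbb EW_K\le\|\rho_0-\bar\rho(\cdot,0)\|_{H^{-1}}^2+2\int_0^s\!\!\int|\Phi(\bar\rho)-\bar\Phi|\,dy\,ds'.$$

The right side tends to zero as the smoothing kernel shrinks. Summation by parts gives

$$\Big|L^{-1}\sum_x\varphi(x/L)(\eta_x-\bar\rho_x)\Big|\le C_\varphi\sqrt W+o(1),$$

which completes the proof of Eq. (5).

### The limit of strong interaction

*Upper bound.* Write $H=H_J+H_V$. Evolution under $H_V$ enlarges the support of an operator by at most one site on each side. By Duhamel's formula, replacing $H$ by $H_V$ in the time evolution in $\delta\Psi=\int_0^\tau\dot\Psi(t)\,dt$ causes an error of seminorm at most $C_\Psi(J\tau)^2$, uniformly in $V$.

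After this replacement, the matrix element of a hop is $iJ\nabla_b\Psi\int_0^\tau e^{iEt}dt$, with $E\in\{0,\pm V\}$. Therefore

$$\frac{\|\delta\Psi\|_\rho}{J\tau}=\langle c\,(\nabla_0\Psi)^2\rangle_\rho^{1/2}+O_\Psi(J\tau), \tag{S11}$$

where $c$ is evaluated at $\theta=V\tau$. For finite $\theta$, this proves $\limsup D/(J^2\tau)\le d(\rho,\epsilon)$.

For $\theta=\infty$, divide $[0,\tau]$ into intervals of length $2\pi/V$ and a shorter remainder. Apply Eq. (S11) to each full interval and Eq. (4) to the remainder. The triangle inequality gives the same bound with $\epsilon=0$.

*The resonant value.* Assign to each bond the charge $q_b=\eta_b+\eta_{b+1}-1$. Its moments are $\langle q_b\rangle_\rho=m$ and $\langle q_b^2\rangle_\rho=\beta:=(1+m^2)/2$.

A hop across bond $0$ with $\eta_{-1}=\eta_2$ moves one charge $q=\pm1$ between bonds $-1$ and $1$ and changes no other charge. If its displacement is $2\nu$, with $\nu=\pm1$, then $\nabla_0X=\nu q$. The charges never pass each other, which is the frozen pattern of the XNOR model [7,11]. We exploit it with the trial function

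$$\Gamma_F=\frac1{4\beta}\sum_{b,b'}v(b-b')\,q_b\,q_{b'}^2,\qquad v(x)=\mathrm{sgn}(x)\,(1-|x|/r)_+.$$

The hop never crosses the jump of $v$ at the origin, so

$$\nabla_0\Gamma_F=\frac{\nu}{2\beta r}\sum_{|b|\le r}\big(q_b-q\,q_b^2\big)+O(1/r)\ \to\ \nu\Big(\frac m\beta-q\Big)$$

in $L^2$ as $r\to\infty$. Thus $\nabla_0(X+\Gamma_F)\to\nu m/\beta$ on the configurations that allow such a hop. These have probability $2\chi\beta$, so $d(\rho,0)\le m^2/\beta$.

Equation (3) gives $\liminf D/(J^2\tau)\ge m^2/\beta$. Together with the upper bound, this proves Eqs. (9) and (10) for $\epsilon=0$.

*Lower bound away from resonance.* The error in Eq. (S11) depends on $F$, so the lower bound needs a separate argument. Let $\mathcal N$ be the set of local $\phi$ that are odd under $\eta\mapsto\eta^0$ and orthogonal to all $\nabla_0\Gamma_F$. It contains $\eta_0-\eta_1$.

For regular $\tau$ and $\phi\in\mathcal N$, put $A=n_1(\tau)$. Let $R$ be the quasilocal operator whose only nonzero elements are $\langle\eta|R|\eta^0\rangle=\phi(\eta)/\alpha_\tau(\eta)$, for $\eta_0\ne\eta_1$. Since $[A,\Psi(\tau)]=0$, the trace property gives the exact identity

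$$\langle\phi\,\nabla_0\Psi\rangle_\rho=-\langle R[A,\Psi]\rangle_\rho=\langle[R,A]\,\delta\Psi\rangle_\rho.$$

For $\Psi=X+\Gamma_F$, the left side is independent of $F$. By Cauchy–Schwarz,

$$2\chi\tau D\ge\frac{\langle\phi\,\nabla_0X\rangle_\rho^2}{\big\|\sum_x[R,A]_x\big\|_\rho^2}. \tag{S12}$$

The choice $\phi=\eta_0-\eta_1$ shows that $D>0$ at all densities.

Now let $V\tau\to\theta$ with $\epsilon>0$, so that $J\tau\to0$. The Duhamel estimate gives $|\alpha_\tau|/(J\tau)\to\sqrt c$, uniformly in $\eta$. Hence $\tau$ is eventually regular, and $J\tau R$ is uniformly bounded and uniformly quasilocal.

The commutator $[J\tau R,A-n_1]$ has norm $O(J\tau)$ and uniformly decaying tails, so the seminorm of the sum of its translates tends to zero. The translates of $[J\tau R,n_1]$ are mutually orthogonal, with squared norm tending to $\langle\phi^2/c\rangle_\rho$. Equation (S12) becomes

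$$\liminf\frac D{J^2\tau}\ge\frac1{2\chi}\sup_{\phi\in\mathcal N}\frac{\langle\phi\,\nabla_0X\rangle_\rho^2}{\langle\phi^2/c\rangle_\rho}. \tag{S13}$$

To identify the supremum, let an odd $\omega\in L^2$ be orthogonal to $\mathcal N$. Each closed-path relation, tested against a local function, has the form $\langle\phi\,\omega\rangle_\rho=0$ with $\phi$ local and odd. This $\phi$ belongs to $\mathcal N$, because every $\nabla_0\Gamma_F$ satisfies the relation. So $\omega$ is closed, and orthogonality to $\eta_0-\eta_1$ forces $a=0$ in Varadhan's decomposition.

Thus, among odd functions, $\mathcal N$ is dense in the orthogonal complement of the $\nabla_0\Gamma_F$. By Hilbert-space duality, the right side of Eq. (S13) equals $d(\rho,\epsilon)$. This proves Eq. (9). Taking $\phi=\eta_0-\eta_1$ completes Eq. (10):

$$d(\rho,\epsilon)\ge\frac1{1-2\chi+2\chi/\epsilon}\ge\frac{2\epsilon}{1+\epsilon}.$$

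### The evaporation front

Let $D$ be bounded and positive almost everywhere. Minimizing $\int_{-1}^1(z'^2/2-D\ln z)\,dm$ over nonnegative $z\in H_0^1$ gives a concave solution of $-zz''=D$ that is positive in the interior.

For two coefficients $D_1$ and $D_2$, subtract the equations $-z_i''=D_i/z_i$ and test against $w=(z_1-z_2)_+$. This gives

$$\int w'^2\,dm=\int\Big(\frac{D_1}{z_1}-\frac{D_2}{z_2}\Big)w\,dm\le\int(D_1-D_2)_+\,dm.$$

Uniqueness follows, as do the monotonicity and $L^1$ continuity of $\kappa$ used in the main text. In particular, $z$ is even when $D$ is.

Since $z'$ is continuous and strictly decreasing, the relation $y/\sqrt s=\sqrt2\,z'(m)$ defines a front $m(y,s)$ with step initial data. Along it,

$$d\Phi=\tfrac12D\,dm=-\frac z{\sqrt8}\,d(y/\sqrt s),$$

so the current is $z/\sqrt{8s}$. The identity $dz=z'\,dm$ is then the continuity equation for $\rho=(1+m)/2$. The front therefore solves Eq. (5) on the line, and by time $s$ it has carried the mass $z(0)\sqrt{s/2}$ across the origin.

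On the ring, reflection symmetry makes the current vanish at the center of the cluster and at the center of the empty region. Between these two points, the front solves the same equation with the same initial data. Its currents at those points are $o(s^{-1/2})$ as $s\to0$, because $z(\pm1)=0$. By $L^1$ contraction, the two solutions differ by at most the integrated boundary currents, which are $o(\sqrt s)$.

Adding the two edges gives $\lim_LN_{\rm out}/L=z(0)\sqrt{2s}+o(\sqrt s)$, which is Eq. (6).
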